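# A short elementary proof of the Linial–Mosheiff moment theorem for random linear codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ count the words of weight $\gamma n$ in a random binary linear code with $\lambda n$ parity checks. Linial and Mosheiff determined the central moments of $X$ of all orders $o(n/\log n)$. We give a short, self-contained proof of their theorem, including the Gaussian constants, the exact threshold and the polynomial factors. It uses counting and elementary convexity, and it works for all orders up to $cn$.

## 1. Introduction

Write $\log$ for the base-2 logarithm. Fix $0<\gamma<1/2$ and $0<\lambda<h$, where $h=h(\gamma)$ is the binary entropy of $\gamma$. Let $n\to\infty$ through integers for which $\lambda n$ is an integer and $w=\gamma n$ is an even integer. Implied constants depend only on $\gamma$ and $\lambda$. The notation $2^{O(k)}$ means a factor between $A^{-k}$ and $A^k$ for such a constant $A$.

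Let $L\subset\mathbb F_2^n$ be the set of vectors of weight $w$, and let $H$ be a uniformly random $\lambda n\times n$ binary matrix. Put
$$X=\#\{u\in L:Hu=0\},\qquad p=2^{-\lambda n},\qquad \mu=\mathbb EX=p|L|=\Theta\big(n^{-1/2}2^{(h-\lambda)n}\big).$$
The events $Hu=0$ are pairwise independent, so $\operatorname{Var}X=(1-p)\mu$. We study
$$\mathcal M_k=\frac{\mathbb E(X-\mu)^k}{(\operatorname{Var}X)^{k/2}}.$$

For integers $m\ge2$ define
$$Z_m(x)=\frac{(1+x)^m+(1-x)^m}{2},\qquad F(m)=\min_{0<x<1}\big(\log Z_m(x)-\gamma m\log x\big),$$
$$\varphi(m)=F(m)-(m-1)\lambda-\frac m2(h-\lambda),\qquad R_m=n^{-m/4}\,2^{n\varphi(m)}.$$
Let $k_0$ be the least $m\ge2$ with $\varphi(m)>0$. Lemma 1 shows that $3\le k_0<\infty$. Finally, for $m\ge1$ and $v\in\mathbb F_2^n$, let
$$t_m(v)=\#\{(u_1,\dots,u_m)\in L^m:u_1+\dots+u_m=v\}.$$

**Theorem.** *There is $c=c(\gamma,\lambda)>0$ such that the following hold uniformly for $2\le k\le cn$.*

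**(a)** *If $k<k_0$ is even, then $\mathcal M_k=(1+o(1))\,(k-1)!!$.*

**(b)** *If $k<k_0$ is odd, then $\mathcal M_k=\Theta(\mu^{-1/2}+R_3+R_k)=o(1)$.*

**(c)** *If $k\ge k_0$, then $\mathcal M_k=2^{O(k)}R_k$. Moreover,*
$$\mathbb E(X-\mu)^k=\big(1+O(2^{-cn})\big)\,p^{k-1}t_k(0).\tag{1}$$

### Previous work

For $k=o(n/\log n)$, and without (1), this is the main result of Linial and Mosheiff [LM, Theorems 1–3; we use the arXiv numbering]. Section 6 recovers their other formulations. Their proof uses Möbius inversion on the subspace lattice, a Markov chain local estimate, a family of maximum-entropy problems and a Hessian computation.

Samorodnitsky [S] gave a second approach. He showed that $\mathcal M_k$ equals $2^{n\varphi(k)}$ up to lower-order terms for $C\le k\le cn$, where $C$ is a sufficiently large constant. His proof uses Fourier analysis, the convexity of $F$, and the Krawtchouk norm estimates of Kirshner and Samorodnitsky [KS]. It does not treat $k<C$, and its upper bound does not give the power of $n$ in (c).

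### What is new

The contribution is a single short proof that covers both ranges at the full precision of [LM]. It rests on three simplifications.

1. **Convexity.** After the substitution $x=\tanh\tau$, strict convexity of $F$ follows by averaging two minimizers (Section 2).
2. **The lower bound on $t_m(0)$.** Among matrices with even columns and total weight $mw$, equal row weights are the most likely. This reduces the local estimate to two variance bounds (Section 3). It replaces the Markov chain analysis of [LM] and the Krawtchouk estimates used in [S].
3. **General linear dependencies.** We remove one circuit at a time, modulo the span of the vectors already removed (Section 4). This replaces the subspace and entropy arguments of [LM] and the Fourier argument of [S].

The proof also yields (1), and the precision $2^{O(k)}$ up to linear order. Neither is stated in [LM] or [S].

Several ingredients are borrowed, and are proved again here. The tilted measure and the upper-bound argument in Lemma 3 come from [LM], where they are used for $v=0$. Lemma 4 is a form of a reduction in [LM] and [S]. Both papers also process linear relations in stages; Lemma 5 does this in the manner of an ear decomposition. That balancing the margins increases the number of $0/1$ matrices is a classical idea from Gale–Ryser theory.

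Besides Stirling's formula and Jensen's inequality, we use one standard fact. Call a mass function on $\mathbb Z$ *log-concave* if its support is an interval on which its logarithm is concave. Then a convolution of finitely supported log-concave mass functions is log-concave [H].

## 2. The function $F$

**Lemma 1.** *The minimum defining $F(m)$ is attained at a point $x_m\in(\gamma,1)$ with $x_mZ_m'(x_m)/Z_m(x_m)=\gamma m$. The sequence $(\varphi(m))_{m\ge2}$ is strictly convex, $\varphi(2)=0$, and $\varphi(m)\to\infty$.*

*Proof.* Put $x=\tanh\tau$ with $\tau>0$, so that $1\pm x=e^{\pm\tau}/\cosh\tau$. Then
$$\frac{xZ_m'(x)}{mZ_m(x)}=\frac{\sinh\tau\,\sinh((m-1)\tau)}{\cosh(m\tau)}=\frac{q}{1+q},\qquad q=\tanh\tau\,\tanh((m-1)\tau).$$
As $\tau$ grows, $q$ increases strictly from $0$ to $1$. So the minimum is attained at the unique $\tau_m$ where $q=\gamma/(1-\gamma)$, and $x_m=\tanh\tau_m>q>\gamma$. Since $q$ also increases strictly with $m$,
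$$\tau_2>\tau_3>\cdots,\qquad \tanh^2\tau_2=\frac{\gamma}{1-\gamma}.$$

In the new variable,
$$F(m)=\min_{\tau>0}\big(\log\cosh(m\tau)+m\,g(\tau)\big),\qquad g(\tau)=-\gamma\log\sinh\tau-(1-\gamma)\log\cosh\tau.$$
The function $g$ is strictly convex on $(0,\tau_2]$, because
$$(\ln2)\,g''(\tau)=\frac{\gamma-(1-\gamma)\tanh^2\tau}{\sinh^2\tau}.$$
For $m\ge3$ take
$$\tau=\frac{(m-1)\tau_{m-1}+(m+1)\tau_{m+1}}{2m}.$$
Convexity of $\log\cosh$ and strict convexity of $g$ give
$$2F(m)\le2\log\cosh(m\tau)+2m\,g(\tau)<F(m-1)+F(m+1).$$
Thus $F$ is strictly convex, and so is $\varphi$.

Finally, $\min_{0<y<1}(\log(1+y)-\gamma\log y)=h$. Taking $y=x^2$ gives $F(2)=h$, so $\varphi(2)=0$. The bound $Z_m(x)\ge(1+x)^m/2$ gives $F(m)\ge mh-1$, so $\varphi(m)\to\infty$. ∎

## 3. Tuples with a given sum

We first record a simple way to show that a random variable often equals its mean.

**Lemma 2.** *Let $Y$ be a finitely supported random vector in $\mathbb Z^d$ with mass function $f$ and mean $y\in\mathbb Z^d$. Suppose that $\operatorname{Var}Y_i\le\sigma^2$ for all $i$, where $\sigma\ge1$. If $f$ is maximal at $y$, or if $d=1$ and $f$ is log-concave, then $f(y)\ge(9\sigma)^{-d}$.*

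*Proof.* In both cases $\ln f(y)\ge\mathbb E\ln f(Y)$. This is trivial in the first case. In the second it is Jensen's inequality for the piecewise linear interpolation of $\ln f$.

We bound $\mathbb E\ln f(Y)$ by Gibbs' argument. Let $Q(z)=e^{-\|z-y\|_1/\sigma}$. Then $\sum_{z\in\mathbb Z^d}Q(z)\le(1+2\sigma)^d\le(3\sigma)^d$ and $\mathbb E\ln Q(Y)\ge-d$. By Jensen's inequality,
$$\mathbb E\ln\frac{Q(Y)}{f(Y)}\le\ln\sum_zQ(z)\le d\ln(3\sigma).$$
Hence $\mathbb E\ln f(Y)\ge-d\ln(3e\sigma)\ge-d\ln(9\sigma)$. ∎

**Lemma 3.** *Uniformly for $m\ge3$, both $t_m(0)$ and $\max_vt_m(v)$ equal $2^{O(m)}n^{-m/2}2^{nF(m)}$.*

*Proof.* Let $x=x_m$. Let $\mathbb P_v$ be the law of a random $m\times n$ binary matrix with independent columns, where column $j$ is a vector $z$ whose weight $|z|$ has parity $v_j$, chosen with probability proportional to $x^{|z|}$. Let $r_1,\dots,r_m$ be the row weights, and let $E$ be the event that they all equal $w$. Thus $E$ consists of $t_m(v)$ matrices.

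The normalizing constant is $Z_m(x)$ for an even column and $Z_m(x)-(1-x)^m$ for an odd one. So each matrix in $E$ has probability at least $x^{mw}Z_m(x)^{-n}=2^{-nF(m)}$, with equality when $v=0$. Therefore
$$t_m(0)=2^{nF(m)}\,\mathbb P_0(E),\qquad t_m(v)\le2^{nF(m)}\,\mathbb P_v(E).$$
It remains to bound $\mathbb P_0(E)$ from below and $\mathbb P_v(E)$ from above.

**Lower bound.** Let $v=0$ and $T=\sum_i r_i$. Then $T/2$ is a sum of $n$ independent half column weights. Each has the log-concave mass function proportional to $\binom m{2i}x^{2i}$. By Lemma 1, $T/2$ has mean $mw/2$, which is an integer. Its variance is at most $m^2n$. Lemma 2 gives
$$\mathbb P_0(T=mw)\ge(9m\sqrt n)^{-1}.$$

Now condition on $T=mw$. The matrix becomes uniform among those with even columns and total weight $mw$.

*The most likely vector of row weights is $(w,\dots,w)$.* Any other possible vector has two entries with $r_a>w>r_b$. Fix all rows except $a$ and $b$, and fix the integer sum of these two rows. Suppose this sum has $D$ entries equal to $1$ and $e$ entries equal to $2$, where $D+2e=r_a+r_b$. The number of ways to complete the matrix with weights $r_a,r_b$ is $\binom D{r_a-e}$. Since
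$$r_a-e=\frac D2+\frac{r_a-r_b}2\ge\frac D2+1,$$
this number does not decrease when $(r_a,r_b)$ is replaced by $(r_a-1,r_b+1)$. Summing over the fixed data shows that the new vector is at least as likely as the old one. Repeating the step leads to $(w,\dots,w)$.

*Each $r_i$ has mean $w$ and variance at most $n$.* Indeed, given any column weights $c_1,\dots,c_n$ with sum $mw$, the entries of row $i$ are independent Bernoulli variables with means $c_j/m$.

Applying Lemma 2 to $(r_1,\dots,r_{m-1})$ gives $\mathbb P_0(E\mid T=mw)\ge(9\sqrt n)^{-(m-1)}$. Hence
$$\mathbb P_0(E)\ge m^{-1}(9\sqrt n)^{-m}.$$

**Upper bound.** Expose the first $m-3$ rows one at a time, and then the last three together. We claim that at a step exposing $d\in\{1,3\}$ rows, these rows all have weight $w$ with conditional probability $O(n^{-d/2})$. Multiplying over the steps then gives $\mathbb P_v(E)\le2^{O(m)}n^{-m/2}$.

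Given the earlier rows, the unexposed parts of the columns are independent. Each has law proportional to $x^{|z|}$ on a prescribed parity class. Choose $N\ge n/2$ columns with the same prescribed parity, and condition on all the other columns.

In the $d$ new rows, the chosen columns show independent, identically distributed patterns. The set of possible patterns is
$$\{0,1\},\qquad\{000,011,101,110\},\qquad\text{or}\qquad\{100,010,001,111\}.$$
One passes from any pattern to any other by flipping two fixed unexposed entries of the column. So each pattern has probability at least $x^2/4\ge\gamma^2/4$.

The $d+1$ patterns are affinely independent in $\mathbb R^d$. Prescribing the $d$ row weights therefore determines how many times each pattern occurs. If the patterns have probabilities $\pi_0,\dots,\pi_d$, then any given counts $N_0,\dots,N_d$ with sum $N$ occur with probability
$$\frac{\prod_{i=0}^d\mathbb P(\mathrm{Poisson}(N\pi_i)=N_i)}{\mathbb P(\mathrm{Poisson}(N)=N)}=\frac{O(N^{-(d+1)/2})}{\Theta(N^{-1/2})}=O(n^{-d/2}),$$
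by Stirling's formula. This proves the claim. ∎

We will use these counts in the normalized form
$$a_m=\frac{p^{m-1}t_m(0)}{\mu^{m/2}},\qquad b_m=\frac{p^{m-1}\max_vt_m(v)}{\mu^{m/2}}.$$
Clearly $a_m\le b_m$, $\max_vt_1(v)=1$ and $\max_vt_2(v)=|L|$. Together with Lemma 3 and the estimate for $\mu$, this gives a constant $A\ge1$ such that
$$b_1=\mu^{-1/2},\qquad b_2=1,\qquad A^{-m}R_m\le a_m\le b_m\le A^mR_m\quad(m\ge3).\tag{2}$$

## 4. From moments to circuits

Call a tuple $u=(u_1,\dots,u_k)\in L^k$ *robust* if each entry lies in the span of the other entries. Define its *mass* to be $p^{\operatorname{rank}u}\mu^{-k/2}$. Let $S_k$ be the total mass of the robust $k$-tuples.

**Lemma 4.** $\ \mathbb E(X-\mu)^k=\big(1+O(2^kp)\big)\,\mu^{k/2}S_k$.

*Proof.* We have
$$\mathbb E(X-\mu)^k=\sum_{u\in L^k}\mathbb E\prod_{i=1}^k\big(\mathbf 1_{Hu_i=0}-p\big).$$
If $u_i$ is outside the span of the other entries, its factor has mean zero and is independent of the other factors. So only robust tuples contribute.

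A robust tuple of rank $r$ contributes
$$\sum_{I\subseteq[k]}(-p)^{k-|I|}\,p^{\operatorname{rank}(u_i:\,i\in I)}.$$
The term $I=[k]$ equals $p^r$. Deleting one entry preserves the rank, and each further deletion lowers it by at most one. So every other term has absolute value at most $p^{r+1}$. ∎

Given $u$ and a subspace $W\le\mathbb F_2^n$, a *circuit modulo $W$* is an inclusion-minimal nonempty set $B$ of indices with $\sum_{i\in B}u_i\in W$. By minimality, adjoining these vectors to $W$ raises its dimension by exactly $|B|-1$. A *circuit* is a circuit modulo $\{0\}$.

We assign to each robust $u$ an ordered partition $(B_1,\dots,B_j)$ of $[k]$, making all choices by some fixed rule.

- Let $B_1$ be a circuit of the largest size.
- While unused indices remain, let $W$ be the span of the vectors already used. Let the next block be a circuit modulo $W$ consisting of unused indices.

The required circuit always exists. Indeed, any unused entry is a sum of other entries, so some nonempty set of unused entries has its sum in $W$. We have $\operatorname{rank}u=\sum_i(|B_i|-1)$. Also $|B_1|\ge2$, because $0\notin L$.

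**Lemma 5.** *The robust tuples assigned to a given ordered partition $(B_1,\dots,B_j)$ have total mass at most*
$$2^{k(j-1)}\,a_{|B_1|}\,b_{|B_2|}\cdots b_{|B_j|}.$$

*Proof.* Choose the entries block by block. The first block has at most $t_{|B_1|}(0)$ choices. The sum of a later block $B_i$ lies in an already determined space with at most $2^k$ elements. So that block has at most $2^k\max_vt_{|B_i|}(v)$ choices. Each tuple assigned to the partition has mass $\prod_ip^{|B_i|-1}\mu^{-|B_i|/2}$. ∎

## 5. Proof of the theorem

We take $c\le\lambda/2$, so that $2^kp\le2^{-cn}$. Lemma 4 and the formula for the variance give
$$\mathcal M_k=\big(1+O(2^{-cn})\big)S_k.$$
It therefore suffices to estimate $S_k$.

### Below the threshold

Let $k<k_0$. Then $k$ is bounded, and so is the number of partitions. By the definition of $k_0$, we have $\varphi(m)\le0$ for $3\le m\le k$. Thus (2) gives $b_2=1$ and $b_m=o(1)$ for every other $m\le k$.

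**Proof of (a).** By Lemma 5, partitions with a block of size other than $2$ contribute $o(1)$.

Suppose all blocks of $u$ have size $2$. Then $u$ has rank $k/2$. By the choice of $B_1$, it has no circuit of size greater than $2$, so its distinct entries are linearly independent. By robustness, each of them occurs at least twice. Hence $u$ consists of $k/2$ independent vectors, each occurring exactly twice. Conversely, every such tuple is robust and has all blocks of size $2$.

There are $(k-1)!!$ pairings of $[k]$. For each pairing there are $(1-o(1))|L|^{k/2}$ choices of independent vectors, since each successive vector must avoid only $O(1)$ values. Each tuple has mass $(p/\mu)^{k/2}=|L|^{-k/2}$. So $S_k=(k-1)!!+o(1)$.

**Proof of (b).** Every partition has a block of odd size. Strict convexity gives $\varphi(m)<\max\{\varphi(3),\varphi(k)\}$ for $3<m<k$. So Lemma 5 and (2) yield
$$S_k=O\Big(\max_{m\le k,\ m\text{ odd}}b_m\Big)=O(\mu^{-1/2}+R_3+R_k)=o(1).$$

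For the lower bound, let $m\in\{3,k\}$. Take an $m$-tuple with sum zero and append $(k-m)/2$ pairs of equal vectors. The resulting $t_m(0)|L|^{(k-m)/2}$ tuples are robust and have rank at most $m-1+(k-m)/2$. Hence $S_k\ge a_m=\Omega(R_m)$. Appending pairs to a triple of equal vectors gives $S_k\ge\mu^{-1/2}$ in the same way.

### At and above the threshold

**Proof of (c).** Every $k$-tuple with sum zero is robust and has rank at most $k-1$, so $S_k\ge a_k$. By Lemma 5, the one-block partition contributes at most $a_k$. We show that each additional block costs an exponentially small factor.

Put $s=\varphi(k)/(k-2)$ and $s_0=\varphi(k_0)/(k_0-2)>0$. Since $\varphi$ is convex and $\varphi(2)=0$,
$$s\ge s_0,\qquad \varphi(m)\le s(m-2)\quad(2\le m\le k).$$
Therefore, by (2),
$$b_m\le A^m\,n^{1/2-m/4}\,2^{ns(m-2)}\qquad(2\le m\le k).$$
For $m=1$ the same bound holds with an extra factor $2^{ns}$, since $b_1\le1$ for large $n$.

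An assigned partition with $j\ge2$ blocks has at most $j-1$ singletons, because $|B_1|\ge2$. Hence
$$\prod_{i=1}^jb_{|B_i|}\le A^k\,n^{j/2-k/4}\,2^{ns(k-2j)+ns(j-1)}=A^kR_k\,n^{j/2}\,2^{-ns(j-1)}\le a_k\big(A^{2k}n\,2^{-ns_0}\big)^{j-1}.$$
There are at most $j^k\le2^{k(j-1)}$ ordered partitions with $j$ blocks. Lemma 5 now gives
$$a_k\le S_k\le a_k\sum_{j\ge1}\theta^{j-1},\qquad \theta=(2A)^{2k}\,n\,2^{-ns_0}.$$

Choose $c>0$ so that $c\le\lambda/2$ and $2c\log(2A)+2c\le s_0$. Then $\theta\le2^{-cn}$ for $k\le cn$ and large $n$. Thus $S_k=(1+O(2^{-cn}))a_k$. By Lemma 4 this is (1), and by (2) it gives $\mathcal M_k=2^{O(k)}R_k$. ∎

## 6. The formulations in [LM]

Theorem 1 of [LM] is contained in (a)–(c). Their symbol $k!!$ denotes the number of pairings of $[k]$, which is our $(k-1)!!$. Their Theorems 2 and 3 express the moment as the larger of two terms. After normalization, they follow as below.

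**Even $k$.** The two terms are $(1+o(1))(k-1)!!$ and $2^{O(k)}R_k$. For $k<k_0$ we have $R_k=o(1)$. For $k\ge k_0$ we have $R_k\ge n^{-k/4}2^{ns_0(k-2)}=2^{\Omega(nk)}$. So (a) and (c) select the larger term in each case.

**Odd $k$.** The two terms are $\Theta(\mu^{-1/2}+R_3)$ and $2^{O(k)}R_k$. For $k=3$ the first term absorbs the second. For $k\ge\max\{5,k_0\}$ the second is larger by a factor $2^{\Omega(nk)}$, since $\varphi(k)-\max\{\varphi(3),0\}\ge s_0(k-3)$. So (b) and (c) again give the larger term.

For fixed odd $k\ge5$, the second term is the larger exactly when
$$\varphi(k)>\max\{\varphi(3),(\lambda-h)/2\},$$
because the powers of $n$ break ties in favour of the first. By Lemma 1, this holds precisely from some index $k_1$ onward, as [LM] assert.

One power of $n$ is misprinted in the arXiv statement of their Theorem 3. The unnormalized term containing $F(3)$ is $\mu^{k/2}R_3$, which carries $n^{-(k+3)/4}$ rather than $n^{-(k+1)/4}$. At $k=3$ the corrected power agrees with their own second expression.
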